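# A short proof of the asymptotic formula for weighted forms in many variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flores Galiote and Yeon proved an asymptotic formula for the number of integer zeros of a weighted form with two weights. We give a short proof that uses neither the geometry of numbers nor their commutative algebra. The main step is the convexity of a Gaussian-weighted multilinear exponential sum. The proof needs fewer variables than their main theorem and works for any number of weights.

## 1. Introduction

Give the variables $z=(z_1,\dots,z_s)$ positive integer weights $\omega_1,\dots,\omega_s$. The variables of a given weight form a *block*. Let $F\in\mathbb Z[z]$ be a polynomial all of whose monomials have weighted degree $d$, where $d>\max_l\omega_l$. Let $\sigma_F$ be the dimension of $\{z\in\mathbb C^s:\nabla F(z)=0\}$. For $P\ge1$ put

$$
B=\{z\in\mathbb Z^s:|z_l|\le P^{\omega_l/d}\text{ for all }l\},\qquad V=P^{(\omega_1+\dots+\omega_s)/d},
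$$

and let $R_F(P)$ be the number of zeros of $F$ in $B$. With $e(x)=e^{2\pi ix}$, put

$$
S_{a,q}=q^{-s}\sum_{z\bmod q}e(aF(z)/q),\qquad I(\beta)=\int_{[-1,1]^s}e(\beta F(z))\,dz.
$$

The singular series is $\mathfrak S=\sum_{q\ge1}\sum_a^*S_{a,q}$, where $a$ runs over the reduced residues modulo $q$. The singular integral is $J=\int_{\mathbb R}I(\beta)\,d\beta$.

**Theorem 1.** *Suppose that there are two distinct weights $w_1<w_2$. Put $D=d/w_1$, and assume that*

$$
s-\sigma_F>(D-1)2^{D+1}. \tag{1}
$$

*Then:*

1. *$\mathfrak S$ and $J$ converge absolutely, and $R_F(P)=(\mathfrak SJ+o(1))\,V/P$ as $P\to\infty$.*
2. *$\mathfrak SJ>0$ if $F$ has a nonsingular zero over $\mathbb R$ and over every $\mathbb Q_p$.*
3. *If $\sigma_F=0$, the integral Hasse principle holds: if $F$ has a nontrivial zero over $\mathbb R$ and over every $\mathbb Q_p$, then it has one over $\mathbb Z$.*

### Previous work

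For ordinary forms, Birch [3] obtained the asymptotic formula when $s-\sigma_F>(d-1)2^d$. Diao and Wurzinger [4] recently reached $s-\sigma_F\ge2^{d+1}-3$ for a smoothed count. Schindler [9] treated bihomogeneous forms.

The main theorem of Flores Galiote and Yeon [5, Theorem 1.2] gives the conclusions of Theorem 1 when $\gcd(w_1,w_2)=1$, $d>w_1w_2$ and

$$
s-\sigma_F>(1+w_2/w_1)\,D\,2^D.
$$

Since $1+w_2/w_1>2$, Theorem 1 contains their theorem. Theirs is the only earlier proof I know.

### Arbitrary weights

More general weight vectors are left open in [5]. Our argument handles them with no extra work, so we give it in that generality.

A *type* is an unordered list $\tau=(u_1,\dots,u_n)$ of weights, repetitions allowed, with sum $d$. Necessarily $n\ge2$. With two weights, a type is just a bidegree. Let $t=t_\tau$ be the number of distinct $u_i$, and put

$$
u=\min_i u_i,\qquad r=\begin{cases}n-1&(t=1),\\ n-2&(t\ge2),\end{cases}\qquad b_\tau=2^r\max\{2(n-1),\,d/u\}.
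$$

**Theorem 2.** *For arbitrary weights, the conclusions of Theorem 1 hold if $s-\sigma_F>\sum_\tau t_\tau b_\tau$.*

*Deduction of Theorem 1.* With two weights we have $t2^r=2^{n-1}$. A type is determined by its length $n$, and $2\le n\le D$. The maximum in $b_\tau$ is therefore at most $2(D-1)$, and

$$
\sum_\tau t_\tau b_\tau\le2(D-1)\sum_{2\le n\le D}2^{n-1}\le(D-1)2^{D+1}.\qquad\square
$$

### What is simpler

We keep two ideas from [5]: some multihomogeneous component of $F$ has a small singular locus, and differencing block by block isolates that component. The three substantial parts of their proof are replaced.

* **Geometry.** The singular loci are compared in [5, Lemma 2.6] using conormal modules and the generalized principal ideal theorem for order ideals. We use instead the fact that a matrix and its transpose have the same rank (Lemma 1).
* **Shrinking.** The proof in [5] imports Schindler's version of Davenport's shrinking lemma from the geometry of numbers, and iterates it over two families of counting functions. We use a single Gaussian sum, which is convex by the parallelogram law (Lemmas 2 and 3). This is the main new step. Bernert [2] gave a different elementary proof of Davenport's lemma for symmetric matrices, whereas the matrices here are rectangular.
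* **The circle method.** Our Weyl bound loses no factor $P^\varepsilon$. One dyadic sum and a limit of Riemann sums then replace the pruning argument, the major arc error estimates, and the separate convergence proofs for $\mathfrak S$ and $J$.

### Notation and prerequisites

For a vector $v$, let $|v|$ be its maximum norm and $\|v\|$ its distance in that norm to the nearest integer vector. Implied constants may depend on $F$, the weights and fixed exponents, but never on $P$ or $\alpha$.

No result of [5] or [9] is used. Besides basic Fourier analysis, Hensel's lemma and the theorem on dimensions of fibres, we need two standard facts. A *cone* is a nonempty algebraic subset of $\mathbb C^N$ stable under scalar multiplication.

* **(A)** Cones satisfy $\operatorname{codim}(Z\cap Z')\le\operatorname{codim}Z+\operatorname{codim}Z'$ [6, Proposition I.7.1]. Hence the inverse image of a cone $Z$ under a linear map has codimension at most $\operatorname{codim}Z$: take $Z'$ to be the image of the map.
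* **(B)** A fixed algebraic set $Z\subset\mathbb C^N$ contains $O(L^{\dim Z})$ integer points of norm at most $L$, for $L\ge1$ [3, §3].

## 2. Choosing a multilinear form

Let $\tau=(u_1,\dots,u_n)$ be a type. Let $E_i\subset\mathbb C^s$ be the coordinate subspace of the block of weight $u_i$, and let $m_i=\dim E_i$. For $h_i\in E_i$, the directional derivative $\partial_{h_i}$ lowers weighted degrees by $u_i$. Thus

$$
T(h_1,\dots,h_n)=\partial_{h_1}\cdots\partial_{h_n}F
$$

does not depend on $z$. It is a multilinear form with integer coefficients.

For each $j$ write $T=h_j\cdot T_j(h)$, where the vector $T_j(h)$ depends only on $(h_i)_{i\ne j}$. Let $Z_j\subset\prod_{i\ne j}E_i$ be the cone on which $T_j$ vanishes.

**Lemma 1.** *The number $g_\tau=\operatorname{codim}Z_j$ does not depend on $j$, and $s-\sigma_F\le\sum_\tau t_\tau g_\tau$.*

The number $g_\tau$ is the *geometric rank* of Kopparty, Moshkovitz and Zuiddam [7], and the first assertion is theirs. The restriction to a diagonal in the proof goes back to Birch.

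*Proof.* Let $i\ne j$. Fixing the other $n-2$ vectors makes $T$ a bilinear form in $h_i,h_j$. Let $U_k$ be the locally closed set of choices for which this form has rank $k$. Over $U_k$, its left and right kernels both have codimension $k$. Hence

$$
\operatorname{codim}Z_i=\min_{k:\,U_k\ne\emptyset}(k+\operatorname{codim}U_k)=\operatorname{codim}Z_j.
$$

Write $F=\sum_\tau F_\tau$, where $F_\tau$ collects the monomials whose variables, listed with multiplicity, have weights $u_1,\dots,u_n$. A monomial of another type has smaller degree in some block, so it contributes nothing to $T$.

Take each $h_i$, $i\ne j$, to be the projection of $z$ to $E_i$. By Euler's identity, $T_j(h)$ is then a nonzero constant times the gradient of $F_\tau$ at $z$ with respect to the block $E_j$. By (A), this partial gradient vanishes on a cone of codimension at most $g_\tau$ in $\mathbb C^s$.

Intersect these cones over the $t_\tau$ blocks occurring in $\tau$, and then over all $\tau$. The intersection has codimension at most $\sum_\tau t_\tau g_\tau$, and $\nabla F$ vanishes on it. $\square$

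Under the hypothesis of Theorem 2, we can therefore **fix a type with $g:=g_\tau>b_\tau$**. If $t\ge2$, order it so that $u_{n-1}<u_n$. Put $X_i=P^{u_i/d}$ and $X=(X_1,\dots,X_n)$, so that $X_1\cdots X_n=P$.

For $\alpha\in\mathbb R/\mathbb Z$ define

$$
Q_0(\alpha)=\min_{q\in\mathbb Z_{\ge1}}\max\{q,\,P\|q\alpha\|\},\qquad \eta=\frac{(n-1)u}{d},\qquad Q=\min\{Q_0(\alpha),P^\eta\}.
$$

Then $1\le Q\le(\min_iX_i)^{n-1}$, and

$$
\|q\alpha\|\ge Q/P\quad\text{for all integers }q\text{ with }0<|q|<Q. \tag{2}
$$

From now on the $h_i$ are integer vectors.

## 3. A Gaussian sum

Put $\rho(v)=\exp(-\pi\,v\cdot v)$. For a countable set $\Lambda$ put $\rho(\Lambda)=\sum_{v\in\Lambda}\rho(v)$.

**Lemma 2.** *For every lattice $\Lambda\subset\mathbb R^N$ of full rank and every $v\in\mathbb R^N$,*

$$
\rho(\Lambda+v)\le\rho(\Lambda),\qquad \rho(\Lambda)^2\le\rho(\Lambda/\sqrt2)\,\rho(\sqrt2\,\Lambda).
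$$

The first inequality is standard (compare Banaszczyk [1]). The second comes from the classical rotation identity for theta series, as used by Regev and Stephens-Davidowitz [8].

*Proof.* Poisson summation gives $\rho(\Lambda+v)=(\det\Lambda)^{-1}\sum_{\xi\in\Lambda^*}\rho(\xi)e(\xi\cdot v)$, which is largest at $v=0$.

The parallelogram law gives $\rho(a)\rho(b)=\rho\big(\frac{a+b}{\sqrt2}\big)\rho\big(\frac{a-b}{\sqrt2}\big)$. Sum this over $a,b\in\Lambda$, writing $v=a+b$ and $a-b=2a-v$. By the first inequality,

$$
\rho(\Lambda)^2=\sum_{v\in\Lambda}\rho(v/\sqrt2)\,\rho(\sqrt2\,\Lambda-v/\sqrt2)\le\rho(\Lambda/\sqrt2)\,\rho(\sqrt2\,\Lambda).\qquad\square
$$

For $A>0$, $h\in\mathbb Z^m$ and $\theta\in\mathbb R^m$, define

$$
\gamma_A(h)=A^{-m}\rho(h/A),\qquad \psi_A(\theta)=\sum_{h\in\mathbb Z^m}\gamma_A(h)e(h\cdot\theta)=\sum_{k\in\mathbb Z^m}\rho\big(A(\theta-k)\big).
$$

The last equality is Poisson summation. Splitting $e^{-\pi x}=e^{-x}e^{-(\pi-1)x}$ shows that, uniformly for $A\ge1$ and $L\ge0$,

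$$
\sum_{|h|\ge L}\gamma_A(h)\ll e^{-L^2/A^2},\qquad 0<\psi_A(\theta)\ll e^{-A^2\|\theta\|^2}. \tag{3}
$$

For positive *scales* $A_1,\dots,A_n$ put

$$
\Theta(A_1,\dots,A_n)=\sum_{h_1,\dots,h_n}e(\alpha T(h))\prod_{i=1}^n\gamma_{A_i}(h_i).
$$

Summing over any one $h_j$ first expresses $\Theta$ as a sum of positive terms:

$$
\Theta(A_1,\dots,A_n)=\sum_{(h_i)_{i\ne j}}\psi_{A_j}\big(\alpha T_j(h)\big)\prod_{i\ne j}\gamma_{A_i}(h_i). \tag{4}
$$

Now take $i\ne j$ and fix the other $n-2$ vectors, so that $\alpha T_j(h)=Mh_i$ for a real matrix $M$. Consider the full-rank lattice

$$
\Lambda=\big\{\big(h_i/A_i,\ A_j(Mh_i-k)\big):h_i\in\mathbb Z^{m_i},\ k\in\mathbb Z^{m_j}\big\}.
$$

For every real vector $c$, the definitions give

$$
\sum_{h_i}\gamma_{A_i}(h_i)\,\psi_{A_j}(Mh_i+c)=A_i^{-m_i}\rho\big(\Lambda+(0,A_jc)\big). \tag{5}
$$

**Lemma 3.** *Let $1\le H\le\min_iX_i$. There are scales $A_1,\dots,A_n\ge H$ with product $P$, and an index $j$, such that $A_i<2H$ for all $i\ne j$ and $\Theta(X)\le\Theta(A_1,\dots,A_n)$.*

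*Proof.* Start with $A_i=X_i$ for all $i$. Suppose that two scales $A_i,A_j$ are both at least $2H$. For $\nu\in\mathbb Z$, let $\Theta_\nu$ be the value of $\Theta$ when they are replaced by $2^{-\nu/2}A_i$ and $2^{\nu/2}A_j$. This preserves the product of the scales and replaces each lattice $\Lambda$ by $2^{\nu/2}\Lambda$.

By (4) and (5), $\Theta_\nu$ is a sum, with positive coefficients independent of $\nu$, of sequences

$$
a_\nu=2^{\nu m_i/2}\rho(2^{\nu/2}\Lambda).
$$

Lemma 2 gives $a_\nu\le\sqrt{a_{\nu-1}a_{\nu+1}}\le\frac12(a_{\nu-1}+a_{\nu+1})$. So $\Theta_\nu$ is convex in $\nu$.

The integers $\nu$ for which both new scales are at least $H$ form a finite interval containing $0$. By convexity, $\Theta_0\le\Theta_\nu$ at one of its endpoints. At either endpoint, one of the two scales is less than $2H$. We have thus reduced the number of scales that are at least $2H$ without decreasing $\Theta$. Repeat until at most one remains. $\square$

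**Lemma 4.** *For every $\varepsilon>0$ we have $\Theta(X)\ll Q^{-g/(n-1)+\varepsilon}$.*

*Proof.* Since $\Theta(X)\ll1$ by (3), we may assume that $Q$ is large. For a small fixed $\delta>0$, put

$$
L=Q^{1/(n-1)-\delta},\qquad H=LQ^{-\delta}.
$$

Then $1\le H\le\min_iX_i$. Take the scales and the index $j$ from Lemma 3, and put $N=\sum_{i\ne j}m_i$. Split the terms of (4) into three classes.

* *Some $|h_i|>L$.* By (3), these terms contribute $O(\exp(-Q^{2\delta}/4))$.
* *All $|h_i|\le L$, and $T_j(h)\ne0$.* A nonzero coordinate $q$ of $T_j(h)$ is an integer of size $O(L^{n-1})$, so $|q|<Q$. Since $A_j\ge P(2H)^{1-n}$, (2) gives
$$
A_j\|\alpha T_j(h)\|\ge Q(2H)^{1-n}\gg Q^{2\delta}.
$$
By (3), these terms also contribute $O(\exp(-Q^{2\delta}/4))$.
* *All $|h_i|\le L$, and $T_j(h)=0$.* By (B) there are $O(L^{N-g})$ such terms, each of size $O(H^{-N})$. They contribute $O(Q^{-g/(n-1)+(N+g)\delta})$.

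Take $\delta$ small enough. $\square$

## 4. Weyl's inequality

Put $f(\alpha)=V^{-1}\sum_{z\in B}e(\alpha F(z))$.

**Proposition 5.** *For every $K<g/(2^r(n-1))$ we have $f(\alpha)\ll Q^{-K}$.*

*Proof.* **Differencing.** Write $\Delta_h\phi(z)=\phi(z+h)-\phi(z)$. Let $\mathbb E_{h_i}$ denote the average over integer vectors $h_i\in E_i$ with $|h_i|\le2X_i$. A *box* is a product of integer intervals, possibly empty.

Let $B'\subset B$ be a box and $\phi$ a real function. Apply Cauchy's inequality in the variables outside the block $E_i$ and expand the square. This gives

$$
\Big|V^{-1}\sum_{z\in B'}e(\phi(z))\Big|^2\ll\mathbb E_{h_i}\Big|V^{-1}\sum_{z\in B'\cap(B'-h_i)}e(\Delta_{h_i}\phi(z))\Big|.
$$

Use this for $i=1,\dots,r$, with Cauchy's inequality on the averages between steps. We obtain boxes $B_h\subset B$ such that

$$
|f(\alpha)|^{2^r}\ll\mathbb E_{h_1,\dots,h_r}\Big|V^{-1}\sum_{z\in B_h}e(\alpha G(z))\Big|,\qquad G=\Delta_{h_1}\cdots\Delta_{h_r}F. \tag{6}
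$$

By Taylor's formula, $G$ equals $\partial_{h_1}\cdots\partial_{h_r}F$ plus terms of weighted degree less than $d-u_1-\dots-u_r$ in $z$. Let $y$ be the component of $z$ in $E_n$.

If $t=1$, then $G$ has weighted degree at most $u_n$. Its terms involving $y$ are therefore $y\cdot T_n(h_1,\dots,h_{n-1})$.

If $t\ge2$, then $r=n-2$, and we write $h_{n-1}$ for the component of $z$ in $E_{n-1}$. Now $G$ has weighted degree at most $u_{n-1}+u_n<2u_n$. So it is at most linear in $y$. Moreover, a monomial involving both $h_{n-1}$ and $y$ is the product of one variable from each, and has the top weighted degree.

In both cases, then,

$$
\alpha G=y\cdot\theta+(\text{terms without }y),\qquad \theta=\alpha T_n(h_1,\dots,h_{n-1})+c,
$$

where **$c$ does not depend on $h_{n-1}$ or $y$**. Summing geometric series, the sum over $y$ in (6) is $O(X_n^{m_n}W(\theta))$, where

$$
W(\theta)=\prod_{l=1}^{m_n}(1+X_n\|\theta_l\|)^{-1}.
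$$

By positivity we may extend the other variables to their full ranges. We then fix any remaining blocks of $z$ at values that maximize the average. This yields

$$
|f(\alpha)|^{2^r}\ll\mathbb E_{h_1,\dots,h_{n-1}}W(\theta), \tag{7}
$$

with $c$ a function of $h_1,\dots,h_{n-2}$ alone.

**Comparison with $\Theta$.** For all $U\ge2$ and $\theta\in\mathbb R^{m_n}$,

$$
W(\theta)\ll\frac1U+\sum_{k\in\mathbb Z^{m_n},\ |k|\le U}\frac{\psi_{X_n}(\theta-k/X_n)}{\prod_l(1+|k_l|)}. \tag{8}
$$

Indeed, by periodicity we may assume $|\theta|\le\frac12$. If $X_n|\theta|>U$, the first term suffices. Otherwise, obtain $k$ by rounding each coordinate of $X_n\theta$ towards zero. Then $W(\theta)\le\prod_l(1+|k_l|)^{-1}$ and $\psi_{X_n}(\theta-k/X_n)\ge\rho(X_n\theta-k)\gg1$.

For $|h_i|\le2X_i$ we have $X_i^{-m_i}\ll\gamma_{X_i}(h_i)$, so the averages in (7) are majorized by Gaussian-weighted sums. By (5) and the first inequality of Lemma 2, deleting the shift $c-k/X_n$ can only increase the sum over $h_{n-1}$. Hence (4) gives, uniformly in $k$,

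$$
\mathbb E_{h_1,\dots,h_{n-1}}\psi_{X_n}(\theta-k/X_n)\ll\Theta(X).
$$

Together with (7) and (8), this shows that

$$
|f(\alpha)|^{2^r}\ll U^{-1}+(\log U)^{m_n}\Theta(X).
$$

Take $U=2Q^g$ and apply Lemma 4. $\square$

## 5. Proof of Theorem 2

Since $g>b_\tau=2^r(n-1)\max\{2,1/\eta\}$, Proposition 5 provides an exponent $K$ with

$$
K>2,\qquad K\eta>1,\qquad f(\alpha)\ll Q_0(\alpha)^{-K}+P^{-K\eta}.
$$

**The asymptotic formula.** By orthogonality, $R_F(P)=V\int_{\mathbb R/\mathbb Z}f(\alpha)\,d\alpha$. For $Y\ge1$ let

$$
\mathfrak M(Y)=\{\alpha:Q_0(\alpha)\le Y\}=\bigcup_{1\le q\le Y}\{\alpha:\|q\alpha\|\le Y/P\}.
$$

This set has measure at most $2Y^2/P$. Summing over the ranges $2^\nu Y<Q_0(\alpha)\le2^{\nu+1}Y$, $\nu\ge0$, gives

$$
P\int_{\alpha\notin\mathfrak M(Y)}|f(\alpha)|\,d\alpha\ll Y^{2-K}+P^{1-K\eta}, \tag{9}
$$

uniformly in $Y$. Since $f$ is bounded, the case $Y=1$ also shows that $P\int_{\mathbb R/\mathbb Z}|f|\ll1$.

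Fix $Y$ and let $P\to\infty$. Once $P>2Y^2$, the set $\mathfrak M(Y)$ is the disjoint union of the arcs

$$
\{a/q+\beta/P:|\beta|\le Y/q\},
$$

where $q\le Y$ and $a$ is a reduced residue modulo $q$. Split $z$ into residue classes modulo $q$, and note that $F(z)/P=F\big((z_lP^{-\omega_l/d})_l\big)$. Convergence of Riemann sums gives

$$
f(a/q+\beta/P)\to S_{a,q}I(\beta)
$$

for fixed $a,q,\beta$. By bounded convergence,

$$
P\int_{\mathfrak M(Y)}f(\alpha)\,d\alpha\ \longrightarrow\ \sum_{q\le Y}\sum_a{}^{*}\,S_{a,q}\int_{|\beta|\le Y/q}I(\beta)\,d\beta. \tag{10}
$$

The same limit holds with $f$, $S_{a,q}$ and $I$ replaced by their absolute values. The left side is then $O(1)$ uniformly in $Y$. Letting $Y\to\infty$, we get

$$
\Big(\sum_q\sum_a{}^{*}\,|S_{a,q}|\Big)\int_{\mathbb R}|I(\beta)|\,d\beta<\infty.
$$

Neither factor is zero, so $\mathfrak S$ and $J$ converge absolutely. Now let first $P\to\infty$ and then $Y\to\infty$ in (9) and (10). This gives $P\int_{\mathbb R/\mathbb Z}f\to\mathfrak SJ$, which is assertion 1.

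**Positivity.** This part is classical. The weighted scaling $z_l\mapsto\lambda^{\omega_l}z_l$, with $\lambda\ne0$, preserves nonsingular zeros. So we may assume that the given zeros lie in $(-1,1)^s$ and in $\mathbb Z_p^s$.

The function $I$ is the Fourier transform of the image under $F$ of Lebesgue measure on $[-1,1]^s$. Since $I$ is integrable, this measure has a continuous density whose value at $0$ is $J$. Thus

$$
J=\lim_{\delta\to0^+}(2\delta)^{-1}\operatorname{vol}\{z\in[-1,1]^s:|F(z)|\le\delta\}.
$$

Near a nonsingular real zero, $F$ can be taken as a coordinate. So the volume is $\gg\delta$, and $J>0$.

By the Chinese remainder theorem and orthogonality, $\mathfrak S$ is the absolutely convergent product of the local densities

$$
\chi_p=\lim_{k\to\infty}p^{-k(s-1)}\#\{z\bmod p^k:F(z)\equiv0\bmod p^k\}.
$$

By Hensel's lemma, a nonsingular zero in $\mathbb Z_p^s$ gives $\gg_p p^{k(s-1)}$ zeros modulo $p^k$. So every $\chi_p$ is positive, and $\mathfrak S>0$. This is assertion 2.

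**The Hasse principle.** If $\sigma_F=0$, the singular locus is finite and stable under weighted scaling, so it is $\{0\}$. Nontrivial local zeros are then nonsingular, and their existence gives $\mathfrak SJ>0$.

Choose $i$ with $u_i=u$. The cone $Z_i$ is defined by $m_i$ equations, so $m_i\ge g>d/u$. Hence $V/P\ge P^{m_iu/d-1}\to\infty$. It follows that $R_F(P)\to\infty$, which proves assertion 3. $\square$

**Remark.** The proof used only that $g_\tau>b_\tau$ for one type. It therefore also gives the refinements in [5, Theorems 1.3, 1.4 and 6.1–6.3]. Indeed, the proof of Lemma 1 shows that each partial gradient of $F_\tau$ vanishes in codimension at most $g_\tau$, and that $\nabla F_\tau$ vanishes in codimension at most $t_\tau g_\tau$. The constant $\mathcal C(d;w_1,w_2)$ of [5] is the maximum over all types of $\max\{2,1/\eta\}$, so $b_\tau\le\mathcal C(d;w_1,w_2)\,2^r(n-1)$. Each of the hypotheses in those theorems thus implies $g_\tau>b_\tau$ for some $\tau$.
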